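\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\srep}{\mathrm{srep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pos}{pos}

\title{Symmetric quiver orbit closures as slices of symmetric varieties}
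\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14M12, 14M27, 19L47}
\keywords{Symmetric quiver, symmetric variety, Zelevinsky map, equivariant K-theory}

\begin{document}

\begin{abstract}
Kinser, Lanini and Rajchgot related orbit closures of symmetric type $A$ quivers to parabolic orbit closures in $GL(n)/O(n)$ and $GL(n)/Sp(n)$. We prove a sharp form of their theorem. It holds in every characteristic, its $K$-theoretic part needs no Cohen-Macaulay hypothesis, and for every orientation $n$ is the total dimension of the representation, which is the least value possible for an equivariant embedding. The main tool is a smooth retraction which recovers a quiver representation from a form and a flag. We also show that in the orthogonal case the statement about Chow groups holds after inverting $2$, and in general fails over $\ZZ$ for every choice of correspondence.
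\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Context and motivation}\label{sec:context}
The ground field $\kk$ is algebraically closed, of arbitrary characteristic.

A symmetric quiver, in the sense of Derksen and Weyman \cite{DW}, is a quiver with an arrow-reversing involution and with signs attached to the fixed vertices and arrows. In Dynkin type $A$ there is a single sign $\epsilon=\pm1$. The representations of such a quiver $Q^\epsilon$ with dimension vector $\bd$ form a vector space $\srep=\srep_Q^\epsilon(\bd)$, acted on by a base change group $G(\bd)$ with maximal torus $T(\bd)$.

To these data, Kinser, Lanini and Rajchgot attach a group $G=GL(n)$ and a parabolic subgroup $P$ containing the diagonal torus $T$. Let $K=O(n)$ if $\epsilon=1$ and $K=Sp(n)$ if $\epsilon=-1$. Their main theorem \cite[Theorem 1.1]{KLR} asserts the existence of:
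\begin{enumerate}[(a)]
\item an injective, order preserving map $\sO\mapsto\sO^\dagger$ from $G(\bd)$-orbit closures in $\srep$ to $P$-orbit closures in $G/K$;
\item a smooth affine variety $X$ and a smooth morphism $X\times\srep\to\srep^\dagger$ restricting to smooth morphisms $X\times\sO\to\sO^\dagger$;
\item a group homomorphism $K_T(G/K)\to K_{T(\bd)}(\srep)$ taking $[\cO_{\sO^\dagger}]$ to $[\cO_\sO]$, provided that $\sO^\dagger$ is Cohen-Macaulay;
\item a group homomorphism $A_T(G/K)\to A_{T(\bd)}(\srep)$ taking $[\sO^\dagger]$ to $[\sO]$.
\end{enumerate}

Their result has three limitations. The hypothesis in (c) can fail when $\epsilon=1$, already in type $A_3$ \cite{Lov,Lor}. Characteristic $2$ is excluded. Finally, the proof passes through a larger bipartite quiver, so that every vertex which is neither a source nor a sink is counted twice in $n$. We remove all three, and we determine which coefficients are needed in (d).

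\subsection{Summary of results}
In characteristic $2$ we use quadratic forms for $\epsilon=1$ and alternating forms for $\epsilon=-1$. As in \cite{DW,KLR}, the space at a fixed vertex is identified with its dual, so in characteristic $2$ it has even dimension. Odd dimensions are treated in Remark \ref{rem:odd}, with a larger $n$.

\begin{theorem}\label{thm:main}
Let $Q^\epsilon$ be a symmetric type $A$ quiver of any orientation, let $\bd$ be a symmetric dimension vector, and put $n=\sum_{i}\bd(i)$. There are a parabolic subgroup $P$ of $G=GL(n)$ containing $G(\bd)$ and a $G(\bd)$-equivariant closed embedding $\zeta\colon\srep\to G/K$ with the following properties, where $\sO^\dagger:=\overline{P\cdot\zeta(\sO)}$.
\begin{enumerate}[(i)]
\item The map $\sO\mapsto\sO^\dagger$ is an isomorphism from the poset of orbit closures in $\srep$ onto the interval $[\{0\}^\dagger,\srep^\dagger]$ in the poset of $P$-orbit closures in $G/K$.
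\item There is a Mars-Springer slice $S$ such that $\zeta$ maps each $\sO$ isomorphically onto the scheme $\sO^\dagger\cap S$. The morphism $P\times\sO\to\sO^\dagger$, $(p,V)\mapsto p\cdot\zeta(V)$, is smooth. It is surjective if $Q$ is equioriented.
\item For every $\sO$, Cohen-Macaulay or not,
\[
\zeta^*[\cO_{\sO^\dagger}]=e_K\cdot[\cO_\sO]\quad\text{in }K_{T(\bd)}(\srep),
\]
where $e_K\neq0$ is the product \eqref{eq:euler}. There is a group homomorphism $K_T(G/K)\to K_{T(\bd)}(\srep)$ taking $[\cO_{\sO^\dagger}]$ to $[\cO_\sO]$ for every $\sO$.
\item Likewise $\zeta^*[\sO^\dagger]=e_A\cdot[\sO]$ with $e_A\neq0$. There is a group homomorphism $A_T(G/K)\to A_{T(\bd)}(\srep)$ taking $[\sO^\dagger]$ to $[\sO]$ for every $\sO$, with coefficients in $\ZZ$ if $\epsilon=-1$ and in $\ZZ[1/2]$ if $\epsilon=1$.
\item The set $U=P\cdot\zeta(\srep)$ is smooth and open in $\srep^\dagger$. The morphism of quotient stacks $[\srep/G(\bd)]\to[U/P]$ induced by $\zeta$ is smooth and surjective, and it has a smooth left inverse $\pi$.
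\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof}. Part (v) has no counterpart in \cite{KLR}. It implies that every $G(\bd)$-equivariant sheaf on $\srep$ is the restriction of a canonical $P$-equivariant sheaf on $U$, and that $\pi^*$ embeds the ring $K_{G(\bd)}(\srep)$ in $K_P(U)$ as a direct summand.

The second theorem, proved in Section \ref{sec:sharp}, shows that the value of $n$, the factor $e_K$ and the denominator $2$ are all forced.

\begin{theorem}\label{thm:sharp}
Suppose that $Q^\epsilon$ has at least three vertices.
\begin{enumerate}[(i)]
\item Assume that every arrow contributes a nonzero summand to $\srep$. If an injective morphism from $\srep$ to $GL(N)/O(N)$ or $GL(N)/Sp(N)$ is equivariant for some homomorphism $G(\bd)\to GL(N)$, then $N\geq\sum_i\bd(i)$.
\item Assume that $\operatorname{char}\kk\neq2$. There is a dimension vector $\bd$ such that, for every $n$ and $P$ and every correspondence satisfying \textup{(a)} and \textup{(b)} of \S\ref{sec:context}, no unital ring homomorphism $K_T(G/K)\to K_{T(\bd)}(\srep)$ takes $[\cO_{\srep^\dagger}]$ to $[\cO_{\srep}]$. If $\epsilon=1$, then moreover no homomorphism of integral Chow groups $A_T(G/K)\to A_{T(\bd)}(\srep)$ takes $[\srep^\dagger]$ to $[\srep]$.
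\end{enumerate}
\end{theorem}

For at most two vertices we have $e_K=e_A=1$, so these obstructions disappear. In general, (d) is false for $\epsilon=1$ if it is read with integer coefficients. The homomorphisms built in \cite[\S7]{KLR} are pullbacks along an embedding whose image usually has positive codimension in the slice. They therefore carry an Euler factor, as in Theorem \ref{thm:main}(iii), which is not recorded there.

The method goes back to Zelevinsky's map for ordinary equioriented quivers \cite{Zel}. That map was extended to bipartite quivers by Kinser and Rajchgot \cite{KR} and to all orientations by Xu and Zhang \cite{XZ}. Our order on the vertices and our operator \eqref{eq:gV} are, up to signs, those of \cite{XZ}. We observe that this operator is self-adjoint and refine it to a form. The rank arguments of \cite{KLR,XZ} cannot separate orbits of quadratic forms in characteristic $2$, and we replace them by the retraction $\pi$. The identities in Theorem \ref{thm:main}(iii) and (iv) are symmetric analogues of the ratio formulas in \cite{KMS,KKR}. Over $\mathbb{C}$, Barchini and Trapa \cite{BT} have compared orbits in graded classical Lie algebras with orbits of other symmetric subgroups on flag varieties. Borel orbits of quadratic forms in characteristic $2$ are classified by Sanderson \cite{San}.

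We do not use the degeneration theorem of Boos and Cerulli Irelli \cite{BC}. In particular we obtain the direct proof of irreducibility asked for in \cite[\S5.4]{KLR}; see Remark \ref{rem:irred}. Section \ref{sec:sing} records consequences for singularities and degenerations.

\section{Symmetric quivers and their representations}
\subsection{Forms}
A \emph{form} on a vector space $E$ means a quadratic form if $\epsilon=1$ and an alternating bilinear form if $\epsilon=-1$. The \emph{polar form} of $q$ is $\beta_q(u,v)=q(u+v)-q(u)-q(v)$ in the first case and $\beta_q=q$ in the second. Orthogonality and nondegeneracy always refer to $\beta_q$. The polar form determines $q$ unless $\epsilon=1$ and $\operatorname{char}\kk=2$.

Let $\cF(E)$ be the space of forms, with its natural action of $GL(E)$. A bilinear form $b$ gives a form $[b]$, namely $v\mapsto b(v,v)$ or $(u,v)\mapsto b(u,v)-b(v,u)$, and every form arises in this way. A decomposition $E=\bigoplus_iE_i$ splits $\cF(E)$ into the \emph{blocks} $\cF_{ii}=\cF(E_i)$ and $\cF_{ij}=\cF_{ji}=(E_i\otimes E_j)^*$ for $i\neq j$.

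\subsection{Symmetric quivers}
Number the vertices of $Q$ by $1,\dots,m$, so that the involution is $\tau i=m+1-i$. Let $a_i$ be the arrow joining $i$ and $i+1$, and write $ta$ and $ha$ for the tail and head of an arrow $a$. Put
\[
L=\{i\mid a_i\colon i+1\to i\},\qquad R=\{i\mid a_i\colon i\to i+1\}.
\]
Since $\tau$ reverses arrows, both sets are stable under $i\mapsto m-i$.

Let $c=\lfloor m/2\rfloor+1$. After reversing the numbering if necessary, \emph{we assume that $c-1\in L$} when $m>1$. Then $c$ is the fixed vertex if $m$ is odd, and it is the tail of the fixed arrow $c\to\tau c$ if $m$ is even.

\subsection{Symmetric representation varieties}\label{sec:srep}
Let $\bd(i)=\bd(\tau i)$. Put $E_i=\kk^{\bd(i)}$ and $E=\bigoplus_iE_i$, so that $\dim E=n$. Fix a nondegenerate form $q_0\in\sum_i\cF_{i,\tau i}$, given by the standard pairing of $E_i$ with $E_{\tau i}$ for $i<\tau i$ and by the standard split form at a fixed vertex. Let $\beta_0$ be its polar form and $K\subset G=GL(E)$ its stabilizer. Define
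\begin{equation}\label{eq:srep}
G(\bd)=K\cap\prod_iGL(E_i),\qquad \srep=\sum_a\cF_{ta,\tau(ha)}\subseteq\cF(E).
\end{equation}
The torus $T(\bd)=(T\cap G(\bd))^\circ$ is maximal in $K$, of rank $\lfloor n/2\rfloor$.

For $V\in\srep$, write $\beta_V(u,v)=\beta_0(xu,v)$. The operator $x$ is self-adjoint for $\beta_0$, and it is a sum of maps $x_a\colon E_{ta}\to E_{ha}$. If $a\neq\tau a$, then $x_a$ is arbitrary and $x_{\tau a}$ is its adjoint. A fixed arrow carries an arbitrary form on $E_c$. Thus \eqref{eq:srep} agrees with the definitions in \cite[\S2]{KLR} when $\operatorname{char}\kk\neq2$.

In basis-free terms, a \emph{symmetric representation} consists of spaces $W_i$, perfect $\epsilon$-symmetric pairings $W_i\times W_{\tau i}\to\kk$, maps $W_a$ with $W_{\tau a}$ adjoint to $W_a$, and a \emph{middle form} on $W_c$. The polar form of the middle form is the given pairing if $c=\tau c$, and is $\langle W_au,v\rangle$ if $a$ is a fixed arrow. For $V\in\srep$ the middle form is $(q_0+V)|_{E_c}$. Two points of $\srep$ are isomorphic exactly when they lie in the same $G(\bd)$-orbit.

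\section{Symmetric varieties and Mars-Springer slices}
\subsection{The parabolic subgroup}\label{sec:parabolic}
The differential of $g\mapsto g\cdot q_0$ at the identity is
\begin{equation}\label{eq:diff}
\xi\longmapsto-[\beta_0(\xi\,\cdot\,,\cdot)],
\end{equation}
which is surjective. All nondegenerate forms on $E$ are equivalent, so $G/K$ is the open subvariety of nondegenerate forms in $\cF(E)$.

A Borel subgroup of $G$ has a dense orbit there. Indeed, a general form splits along a complete flag into an orthogonal sum of planes and at most one line, and all general forms on a plane with a marked line are equivalent. In any characteristic, a homogeneous $G$-variety with a dense Borel orbit has finitely many Borel orbits \cite[\S2]{Knop}. Hence every parabolic subgroup has finitely many orbits on $G/K$.

Define a total order $\prec$ on the vertices as follows. Start with $1$, and for $i=2,\dots,m$ place $i$ below all earlier vertices if $i-1\in L$ and above them if $i-1\in R$. Let $P$ be the stabilizer of the flag of subspaces $\bigoplus_{i\preceq j}E_i$. In particular $P$ preserves
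\begin{equation}\label{eq:AB}
A_j=\bigoplus_{i>j,\ i-1\in L}E_i\qquad\text{and}\qquad B_j=A_j\oplus E_1\oplus\dots\oplus E_j.
\end{equation}

\subsection{A Mars-Springer slice}
We use the following parabolic version of the slices of \cite[\S6]{MS}:
\begin{equation}\label{eq:S}
S=q_0+S_0,\qquad S_0=\sum_{i\prec\tau j,\ j\prec\tau i}\cF_{ij}.
\end{equation}

\begin{lemma}\label{lem:slice}
All weights of $T(\bd)$ on $S_0$ are nonzero. We have $S\subseteq G/K$, and the action map $P\times S\to G/K$ is smooth.
\end{lemma}
\begin{proof}
Let $\pos(i)$ be the position of $i$ in the order $\prec$. Consider the cocharacter of $T(\bd)$ acting on $E_i$ with weight $\pos(i)-\pos(\tau i)$. On a block $\cF_{ij}$ of $S_0$ it has weight
\[
(\pos(\tau j)-\pos(i))+(\pos(\tau i)-\pos(j))>0.
\]
This proves the first claim, and shows that an open $T(\bd)$-stable subset of $S$ containing $q_0$ is all of $S$. In particular every form in $S$ is nondegenerate.

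If $\tau j\preceq i$, then $\Hom(E_i,E_{\tau j})$ lies in the Lie algebra of $P$, and \eqref{eq:diff} maps it onto $\cF_{ij}$. This accounts for every block outside $S_0$, so the action map is smooth at $(1,q_0)$. Its smooth locus is $P\times S'$ for an open $T(\bd)$-stable set $S'$, and therefore $S'=S$.
\end{proof}

\subsection{Transversality}
The reducedness statement below is as in \cite[Lemma 2.6]{WWY}. Part (ii) uses equivariance where \cite{KLR} uses the Cohen-Macaulay property.

\begin{lemma}\label{lem:trans}
Let a linear algebraic group $H$ act on a smooth variety $W$. Let $\sigma\colon\Sigma\hookrightarrow W$ be a smooth closed subvariety such that the action map $\mu\colon H\times\Sigma\to W$ is smooth.
\begin{enumerate}[(i)]
\item Let $O\subseteq W$ be irreducible and $H$-stable, with reduced closure $Y$. The scheme $Y\cap\Sigma$ is reduced and is the closure of $O\cap\Sigma$. Each of its components has codimension $\operatorname{codim}_WY$ in $\Sigma$, and $H\times(Y\cap\Sigma)\to Y$ is smooth.
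\item For every $H$-equivariant coherent sheaf $\mathcal{M}$ on $W$ and every $i>0$, we have $\Tor_i^{\cO_W}(\mathcal{M},\cO_\Sigma)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $Y$ is $H$-stable, $\mu^{-1}(Y)=H\times(Y\cap\Sigma)$ as schemes. Smooth base change gives the assertions on smoothness, reducedness and codimension. Since $\mu$ is open, $\mu^{-1}(\overline O)$ is the closure of $\mu^{-1}(O)=H\times(O\cap\Sigma)$.

(ii) The action and the projection $H\times W\to W$ are flat, and the pullbacks of $\mathcal{M}$ along them are isomorphic. Derived restriction to $H\times\Sigma$ gives $\mathbf{L}\mu^*\mathcal{M}\simeq\mathrm{pr}_\Sigma^*\mathbf{L}\sigma^*\mathcal{M}$. The left side is concentrated in degree zero because $\mu$ is flat. As $\mathrm{pr}_\Sigma$ is faithfully flat, so is $\mathbf{L}\sigma^*\mathcal{M}$ concentrated in degree zero.
\end{proof}

\section{Identifying symmetric quiver orbits with slices of parabolic orbits}
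\subsection{The symmetric Zelevinsky map in arbitrary orientation}
Put
\[
\fn_L=\bigoplus_{h<i;\ h,\,i-1\in L}\Hom(E_i,E_h),\qquad
\fn_R=\bigoplus_{i<h;\ i,\,h-1\in R}\Hom(E_i,E_h).
\]
Each of these spaces is closed under products and adjoints, and consists of nilpotent operators. Since $L$ and $R$ are disjoint, $\fn_L\fn_R=\fn_R\fn_L=0$.

\begin{lemma}\label{lem:blocks}
The block $\cF_{i,\tau h}$ occurs in $S_0$ if and only if $\Hom(E_i,E_h)$ occurs in $\fn_L\oplus\fn_R$.
\end{lemma}
\begin{proof}
The block occurs exactly when $i\prec h$ and $\tau h\prec\tau i$. If $i<h$, these conditions say $h-1\in R$ and $m-i\in R$, and the latter means $i\in R$. If $h<i$, they say $i-1\in L$ and $m-h\in L$, and the latter means $h\in L$.
\end{proof}

In particular $\srep\subseteq S_0$. For $V\in\srep$, write $x=x_L+x_R$ with $x_L\in\fn_L$ and $x_R\in\fn_R$. The operators $\lambda=1-x_L$ and $\rho=1-x_R$ are self-adjoint, and $\lambda\rho=\rho\lambda=1-x$. Set
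\begin{equation}\label{eq:gV}
g_V=\lambda\rho^{-1}=1-x_L+x_R+x_R^2+\cdots.
\end{equation}

\begin{definition}
The \emph{symmetric Zelevinsky map} sends $V$ to the form $\zeta(V)$ whose polar form is $\beta_0(g_V\,\cdot\,,\cdot)$ and whose restriction to each $E_i$ is that of $q_0-V$.
\end{definition}

The two requirements are compatible: because $c-1\in L$, no positive power of $x_R$ has a component $E_i\to E_{\tau i}$. By Lemma \ref{lem:blocks}, $\zeta(V)\in S$. The map $\zeta$ is $G(\bd)$-equivariant. It is a closed embedding, since the blocks of $V$ appear up to sign among those of $\zeta(V)$.

Let $E_-=E_1\oplus\dots\oplus E_{c-1}$. This subspace is stable under $x_L$ and $x_R$, and $\beta_0$ vanishes on it. It follows that
\begin{equation}\label{eq:vanish}
\zeta(V)\text{ vanishes on }E_-\text{ and on each }E_i\text{ with }i>c.
\end{equation}

\begin{example}
Let $Q=(1\to2\leftarrow3\leftarrow4\to5)$, with $\epsilon=1$ and $\operatorname{char}\kk\neq2$. The order is $4\prec3\prec1\prec2\prec5$, and a representation is a pair $(M,M')\in\cF_{43}\oplus\cF_{41}$. Let $\Omega$ be the matrix of $\beta_0$ on $E_3$. The polar form of $\zeta(V)$ has matrix
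\[
\begin{bmatrix}
\mathbf{0}&-M&M'&I&0\\
-M^t&\Omega&0&0&0\\
M'^{\,t}&0&\mathbf{0}&0&I\\
I&0&0&0&0\\
0&0&I&0&0
\end{bmatrix}.
\]
The slice $S$ is obtained by allowing arbitrary symmetric matrices in the two bold positions.
\end{example}

\subsection{The image}
For $q\in G/K$ define
\begin{equation}\label{eq:N}
C_j(q)=B_{\tau j}^\perp,\qquad N_j(q)=A_j+C_j(q),
\end{equation}
where $\perp$ is taken with respect to $q$. These subspaces depend $P$-equivariantly on $q$, and we omit $q$ when it is clear. If $j\in L$, then $A_{j+1}\subseteq A_j$ and $C_{j+1}=C_j$. If $j\in R$, then $A_j=A_{j+1}$ and $C_j\subseteq C_{j+1}$. Hence
\begin{equation}\label{eq:nested}
N_{ta}\subseteq N_{ha}\ \text{ for every arrow }a,\qquad\text{and}\qquad N_c\subseteq N_{\tau c}.
\end{equation}
The $C_j$ form vector bundles on $G/K$, so the following set is closed and $P$-stable:
\begin{equation}\label{eq:Z}
Z=\{q\in G/K\mid N_j\perp N_{\tau j}\text{ for all }j,\text{ and }q|_{N_c}=0\}.
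\end{equation}

\begin{proposition}\label{prop:image}
As sets, $Z\cap S=\zeta(\srep)$.
\end{proposition}
\begin{proof}
Let $q\in S$. By Lemma \ref{lem:blocks}, $\beta_q=\beta_0(g\,\cdot\,,\cdot)$, where $g=1+y_L+y_R$ and the operators $y_L\in\fn_L$, $y_R\in\fn_R$ are self-adjoint. The operator $g$ is unitriangular with respect to $\prec$. Since $g=(1+y_L)(1+y_R)$, we have $g^{-1}=1+y_L'+y_R'$ with $y_L'\in\fn_L$ and $1+y_R'=(1+y_R)^{-1}$. Also
\begin{equation}\label{eq:C}
C_j(q)=g^{-1}C_j^0,\qquad\text{where}\quad C_j^0:=C_j(q_0)=\bigoplus_{i<j,\ i\in R}E_i.
\end{equation}

We first translate the orthogonality conditions in \eqref{eq:Z}. Since $A_j\subseteq B_j$, we always have $A_j\perp C_{\tau j}$. The space $A_{\tau j}$ is the sum of the $E_{\tau h}$ with $h<j$ and $h\in L$. So $A_j\perp A_{\tau j}$ if and only if $y_L$ has no component $E_i\to E_h$ with $h<j<i$. Next, $\beta_q(g^{-1}u,g^{-1}v)=\beta_0(g^{-1}u,v)$, and $C^0_{\tau j}$ is the sum of the $E_{\tau h}$ with $h>j$ and $h-1\in R$. So $C_j\perp C_{\tau j}$ if and only if $y_R'$ has no component $E_i\to E_h$ with $i<j<h$. Thus the orthogonality conditions hold for all $j$ exactly when $y_L$ and $y_R'$ are supported on arrows of $Q$.

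For $q=\zeta(V)$ we have $y_L=-x_L$ and $y_R'=-x_R$, so these conditions hold. By \eqref{eq:nested}, $\beta_q$ then vanishes on $N_c$. The space $N_c$ is spanned by $C_c\subseteq E_-$ and certain $E_i$ with $i>c$. Hence $q|_{N_c}=0$ by \eqref{eq:vanish}, and $\zeta(V)\in Z$.

Conversely, let $q\in Z\cap S$. Take $V\in\srep$ with $x_L=-y_L$ and $x_R=-y_R'$, and with the form $-q|_{E_c}$ on the fixed arrow if there is one. Then $q$ and $\zeta(V)$ have the same polar form. This finishes the proof unless $\epsilon=1$ and $\operatorname{char}\kk=2$.

In that case $q-\zeta(V)$ is additive, so its zero set is a linear subspace $D$. It contains $E_c$. It contains $N_c=A_c+C_c$, which is the same for the two forms. By the definition of $S$, it also contains $E_i$ whenever $\tau i\prec i$, that is, when $i>c$ and $i-1\in R$, or when $i<c$ and $i\in L$. So $D$ contains every $E_i$ outside $C_c^0$. As $g^{-1}$ is unitriangular, $C_c=g^{-1}C_c^0$ projects onto $C_c^0$ along those $E_i$. Therefore $D=E$ and $q=\zeta(V)$.
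\end{proof}

\subsection{Recovering a representation from a form}
For $q\in Z$ put
\begin{equation}\label{eq:pi}
\pi(q)_j=N_{\tau j}^\perp/N_j.
\end{equation}
The form $\beta_q$ induces perfect pairings $\pi(q)_j\times\pi(q)_{\tau j}\to\kk$. By \eqref{eq:nested}, applied to $a$ and $\tau a$, the identity of $E$ induces maps $\pi(q)_{ta}\to\pi(q)_{ha}$, and those for $a$ and $\tau a$ are adjoint. Finally $q$ descends to a form on $\pi(q)_c$, because $q|_{N_c}=0$ and $N_c\subseteq N_{\tau c}$. So $\pi(q)$ is a symmetric representation in the sense of \S\ref{sec:srep}. Each $p\in P$ induces an isomorphism $\pi(q)\simeq\pi(p\cdot q)$.

\begin{proposition}\label{prop:retract}
For $q=\zeta(V)$, the dimension of $N_j$ is independent of $V$, and the operator $\lambda^{-1}$ induces an isomorphism of symmetric representations $V\simeq\pi(q)$.
\end{proposition}
\begin{proof}
Say that an arrow \emph{points towards} $j$ if its head is closer to $j$ than its tail. By \eqref{eq:gV} and \eqref{eq:C} we have $\lambda C_j=\rho C_j^0$. Therefore
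\begin{equation}\label{eq:relations}
\lambda N_j=\lambda A_j+\rho C_j^0=\sum_{a\text{ pointing towards }j}(1-x_a)E_{ta}.
\end{equation}
The tails occurring here are distinct and different from $j$. By looking at a term whose tail is farthest from $j$, we see that the sum is direct and meets $E_j$ trivially. This determines $\dim N_j$.

The involution takes arrows pointing away from $j$ to arrows pointing towards $\tau j$. So $\dim N_{\tau j}$ is the sum of $\bd(ha)$ over the arrows pointing away from $j$. Every vertex other than $j$ is the far end of exactly one arrow, whence $\dim N_j+\dim N_{\tau j}=n-\bd(j)$. Thus $\dim\pi(q)_j=\bd(j)$.

Let $v\in E_j$. Then $\lambda^{-1}v\in\bigoplus_{i\leq j}E_i\subseteq B_j=C_{\tau j}^\perp$. Also $\rho^{-1}v\in\bigoplus_{i\geq j}E_i$, so that
\[
\beta_q(\lambda^{-1}v,A_{\tau j})=\beta_0(\rho^{-1}v,A_{\tau j})=0.
\]
Hence $\lambda^{-1}$ maps $E_j$ into $N_{\tau j}^\perp$. The induced map $E_j\to\pi(q)_j$ is injective, and so it is bijective.

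These bijections respect the arrows. Indeed, $a$ points towards $ha$, so $v-x_av\in\lambda N_{ha}$ for $v\in E_{ta}$ by \eqref{eq:relations}. They respect the pairings, since $Q$ has no oriented cycle and so, for $u\in E_j$ and $v\in E_{\tau j}$,
\[
\beta_q(\lambda^{-1}u,\lambda^{-1}v)=\beta_0((1-x)^{-1}u,v)=\beta_0(u,v).
\]

It remains to compare the middle forms when $\epsilon=1$. For $v\in E_c$ we have $\lambda^{-1}v-v\in E_-$, so $q(\lambda^{-1}v-v)=0$ by \eqref{eq:vanish}. Moreover $\beta_0(\rho^{-1}v,v)=\beta_0(v,v)$, because $\tau c\leq c$. Therefore
\[
q(\lambda^{-1}v)=\beta_q(\lambda^{-1}v,v)-q(v)=2q_0(v)-(q_0-V)(v)=(q_0+V)(v).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:orbits}
For $V\in\srep$ we have $(P\cdot\zeta(V))\cap S=\zeta(G(\bd)\cdot V)$.
\end{corollary}
\begin{proof}
The inclusion $\supseteq$ follows from equivariance. A point on the left lies in $Z\cap S$, so it equals $\zeta(V')$ for some $V'$ by Proposition \ref{prop:image}. Proposition \ref{prop:retract} gives $V'\simeq\pi(\zeta(V'))\simeq\pi(\zeta(V))\simeq V$.
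\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $\Lambda$ be the character lattice of $T(\bd)$. Then $K_{T(\bd)}(\srep)=\ZZ[\Lambda]$ and $A_{T(\bd)}(\srep)=\operatorname{Sym}\Lambda$. Define
\begin{equation}\label{eq:euler}
e_K=\prod_\chi(1-e^{-\chi}),\qquad e_A=\prod_\chi\chi,
\end{equation}
where $\chi$ runs over the weights of $S_0/\srep$, with multiplicity. These weights are nonzero by Lemma \ref{lem:slice}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:slice}, the set $P\cdot S$ is open and Lemma \ref{lem:trans} applies to $S\subseteq G/K$. By Proposition \ref{prop:image}, $U=Z\cap(P\cdot S)$. So $U$ is closed in $P\cdot S$ and open in $\srep^\dagger$, and $\srep^\dagger\cap S=\zeta(\srep)$. There are finitely many orbits in $\srep$, by Corollary \ref{cor:orbits} and \S\ref{sec:parabolic}. In particular $\srep$ is itself an orbit closure.

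\smallskip
(i) and (ii). Let $\sO=\overline{G(\bd)\cdot V}$, so that $\sO^\dagger=\overline{P\cdot\zeta(V)}$. Lemma \ref{lem:trans}(i) and Corollary \ref{cor:orbits} show that
\begin{equation}\label{eq:key}
\sO^\dagger\cap S=\zeta(\sO)
\end{equation}
as schemes, and that $P\times\sO\to\sO^\dagger$ is smooth. Taking $\sO=\srep$, we see that $P\times\srep\to U$ is smooth and surjective, so $U$ is smooth.

By \eqref{eq:key}, $\sO_1\subseteq\sO_2$ if and only if $\sO_1^\dagger\subseteq\sO_2^\dagger$. Suppose that $O\subseteq\srep^\dagger$ is a $P$-orbit whose closure contains $\zeta(0)=q_0$. Then $O$ meets the open set $P\cdot S$, so it contains a point of $\srep^\dagger\cap S=\zeta(\srep)$. This proves (i).

Now let $Q$ be equioriented. Closed $P$-orbits in $G/K$ correspond to closed $K$-orbits in $G/P$, and each of the latter contains a flag fixed by a Borel subgroup of $K^\circ$. Such a flag is part of a complete flag made of subspaces on which $q_0$ vanishes and their orthogonal complements. These complete flags form one $K$-orbit by Witt's theorem, so there is a unique closed orbit. The flag defining $P$ consists of the spaces $\bigoplus_{i>j}E_i$ and is of this kind. Hence $q_0$ lies in every $P$-orbit closure. The preceding paragraph gives $U=\srep^\dagger$, and then $P\times\sO\to\sO^\dagger$ is surjective by \eqref{eq:key}.

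\smallskip
(iii). Let $\sigma\colon\srep\to U$ be the embedding given by $\zeta$. Lemma \ref{lem:trans} applies to it, with $H=P$. The structure sheaf of $\sO^\dagger\cap U$ is $P$-equivariant, so part (ii) of that lemma and \eqref{eq:key} give
\begin{equation}\label{eq:support}
\sigma^*[\cO_{\sO^\dagger\cap U}]=[\cO_\sO].
\end{equation}
We compute $\zeta^*[\cO_{\sO^\dagger}]$ by restricting first to the open set $P\cdot S$, then to its smooth closed subvariety $U$, and then along $\sigma$. By the self-intersection formula \cite[\S5.4]{CG}, the result is \eqref{eq:support} multiplied by the Euler class of $\sigma^*\mathcal{N}$, where $\mathcal{N}$ is the normal bundle of $U$. The class of $\sigma^*\mathcal{N}$ is determined by its fiber at $0$. Since $S$ meets $U$ transversally in $\zeta(\srep)$, that fiber is $S_0/d\zeta_0(\srep)=S_0/\srep$. So the Euler class is $e_K$.

For $\chi\neq0$, multiplication by $1-e^{-\chi}$ on $\ZZ[\Lambda]$ is injective. Its cokernel is the group ring of $\Lambda/\ZZ\chi$, a free abelian group, so it has an additive left inverse. Hence multiplication by $e_K$ has an additive left inverse $\delta$. The required homomorphism is $\delta\circ\zeta^*$.

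\smallskip
(iv). By Lemma \ref{lem:trans}(i), the intersection of $\sO^\dagger\cap U$ with $\zeta(\srep)$ in $U$ is proper and reduced. So $\sigma^*[\sO^\dagger\cap U]=[\sO]$ by \cite[Proposition 7.1]{Ful}, applied to finite-dimensional approximations of the Borel construction. The self-intersection formula gives $\zeta^*[\sO^\dagger]=e_A\cdot[\sO]$ as before.

There is a basis $t_1,t_2,\dots$ of $\Lambda$ in which the weights of $E$ are the $\pm t_k$, together with $0$ if $n$ is odd. Thus a nonzero weight of $\cF(E)$ is primitive, apart from the weights $\pm2t_k$, which occur only for $\epsilon=1$. A primitive weight belongs to a basis of $\Lambda$, so multiplication by it on $\operatorname{Sym}\Lambda$ has an additive left inverse. Hence multiplication by $e_A$ has one over the stated coefficient ring, and we compose it with $\zeta^*$.

\smallskip
(v). By Proposition \ref{prop:retract}, $\dim N_j$ is constant on the smooth variety $U$. So the $N_j$ are $P$-equivariant subbundles there, and \eqref{eq:pi} is a $P$-equivariant family of symmetric representations over $U$. Consider the identifications of the spaces $\pi(q)_j$ with the $E_j$ which preserve the pairings and, at a fixed vertex, the middle form. Nondegenerate forms are \'etale locally split, so these identifications form a $P$-equivariant $G(\bd)$-torsor over $U$. The data on the arrows give a $P$-invariant, $G(\bd)$-equivariant morphism from this torsor to $\srep$. This defines
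\[
\pi\colon[U/P]\longrightarrow[\srep/G(\bd)].
\]
The operator $\lambda^{-1}$ depends polynomially and $G(\bd)$-equivariantly on $V$. Hence Proposition \ref{prop:retract} gives $\pi\circ\zeta\simeq\mathrm{id}$.

The base change of $\srep\to[U/P]$ to $U$ is the smooth surjection $P\times\srep\to U$. Therefore $\zeta\colon[\srep/G(\bd)]\to[U/P]$ is smooth and surjective. Since $\pi\circ\zeta$ is smooth, $\pi$ is smooth too.
\end{proof}

\begin{remark}\label{rem:irred}
In \cite[\S5.4]{KLR} it is shown that each relevant $P$-orbit meets the slice in one orbit of the connected group $G(\bd)$ of a bipartite quiver. The authors then use \cite{BC} to prove that the slice of its closure is irreducible, and ask for a direct argument. Lemma \ref{lem:trans}(i) supplies one: the slice of the closure is the closure of the slice.
\end{remark}

\begin{remark}\label{rem:odd}
In characteristic $2$, suppose that a fixed vertex has odd dimension and carries the form $q_c=z_0^2+z_1z_2+\dots+z_{2k-1}z_{2k}$. Replace the vertex by a fixed arrow, as in \cite[\S6]{KLR}, so that the new representation space is $W=\srep\times\cF(E_c)$. The new group $G'$ has $GL(E_c)$ in place of $O(q_c)$. Let $\mathbb{G}_m$ scale $\cF(E_c)$; this does not enlarge the orbits of $G'$. The orbit map $GL(E_c)\times\mathbb{G}_m\to\cF(E_c)$ through $q_c$ has surjective differential. So Lemma \ref{lem:trans} applies to $H=G'\times\mathbb{G}_m$ and $\Sigma=\srep\times\{q_c\}$, and each orbit meeting $\Sigma$ meets it in one $G(\bd)$-orbit. Composing with Theorem \ref{thm:main} for $W$ gives (a)--(d) of \S\ref{sec:context}, without the Cohen-Macaulay hypothesis and with $2$ inverted in (d). Here $n=\bd(c)+\sum_i\bd(i)$, and we do not claim that this value is minimal.
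\end{remark}

\section{Sharpness of the main theorem}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Put $n=\sum_i\bd(i)$. Suppose that $t\in T(\bd)$ acts trivially on $\srep$. Then $t$ acts by the same scalar at the two ends of each non-fixed arrow. It also preserves a nonzero form on $E_c$. So $t=\pm1$ on $E$. If $n$ is odd, then $t=1$, because $T(\bd)$ has a zero weight on $E$.

Let $\xi\colon G(\bd)\to GL(N)$ be the given homomorphism. The morphism is injective, so the kernel of $\xi$ acts trivially on $\srep$. Hence $\xi(T(\bd))$ is a torus of rank $\lfloor n/2\rfloor$. It fixes the image of $0$, so it lies in a conjugate of $O(N)$ or $Sp(N)$. Thus $\lfloor N/2\rfloor\geq\lfloor n/2\rfloor$.

It remains to exclude $N=n-1$ with $n$ odd, where $\operatorname{char}\kk\neq2$. In this case $\xi(T(\bd))$ is a maximal torus of an even orthogonal or symplectic group, so it contains $-1$. This element acts trivially on the symmetric variety. Its preimages in $T(\bd)$ are then nontrivial elements acting trivially on $\srep$, a contradiction.
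\end{proof}

Equivariance is needed here. For $\epsilon=1$, the dimension vectors $(1,3,1)$ and $(2,2)$ both give $\kk^3$, stratified by a quadric cone and its vertex.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Take $\bd$ supported on the middle three or four vertices. Let it be $(1,4,1)$ or $(1,4,4,1)$ there if $\epsilon=1$, and $(2,2,2)$ or $(2,2,2,2)$ if $\epsilon=-1$. Then $\srep=\kk^4$ if $m$ is odd, and $\srep=\kk^4\times\cF(E_c)$ if $m$ is even. The factor $\kk^4$ consists of vectors or covectors of $E_c$ if $\epsilon=1$, and of $2\times2$ matrices if $\epsilon=-1$.

On the open set where the middle form is nondegenerate, consider the locus where the vector or covector is isotropic, respectively where the matrix is singular. Its closure $\sC$ is an irreducible invariant hypersurface, hence an orbit closure. On that open set, $\sC$ is a family of cones over smooth quadric surfaces. So its singular locus has a component of codimension $3$ in $\sC$.

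Take any correspondence satisfying (a) and (b). We claim that $\srep^\dagger\neq G/K$. Otherwise $X\times\srep\to G/K$ is flat and maps the divisor $X\times\sC$ into the proper subvariety $\sC^\dagger$. So $\sC^\dagger$ is a prime divisor stable under a Borel subgroup, which we may take to be triangular after permuting the basis. By the Gram-Schmidt process, the complement of the open Borel orbit is cut out by the leading principal minors if $\epsilon=1$, and by the leading principal Pfaffians if $\epsilon=-1$. Thus $\sC^\dagger$ is defined by one of these irreducible polynomials.

The singular locus of $\sC^\dagger$ is then the locus where the corresponding submatrix has corank at least $2$, respectively at least $4$. It is empty or of pure codimension $2$, respectively $5$, in $\sC^\dagger$. Its preimage under the smooth morphism $X\times\sC\to\sC^\dagger$ is the singular locus of $X\times\sC$, which therefore has no component of codimension $3$. This contradiction proves the claim.

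Since $G/K$ is open in a representation of $T$, the ring $K_T(G/K)$ is spanned by characters, which are units. So its only unital homomorphism to $\ZZ/2\ZZ$ is the rank modulo $2$. The class $[\cO_{\srep^\dagger}]$ has rank $0$ by the claim, whereas $[\cO_{\srep}]$ has rank $1$. Hence no unital ring homomorphism takes the first class to the second.

Finally let $\epsilon=1$. Let $f\in\ZZ[t_1,\dots,t_n]$ be the equivariant class of the closure of $\srep^\dagger$ in the space of all symmetric matrices. By the claim, this closure misses the open Borel orbit. In particular it misses the variety $\Delta$ of invertible diagonal matrices. So $f$ restricts to zero in
\[
A_T(\Delta)=\ZZ[t_1,\dots,t_n]/(2t_1,\dots,2t_n).
\]
It follows that $[\srep^\dagger]$ is divisible by $2$ in $A_T(G/K)$. The class $[\srep]=1$ is not divisible by $2$ in $A_{T(\bd)}(\srep)$, so no group homomorphism takes $[\srep^\dagger]$ to $[\srep]$.
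\end{proof}

\section{Singularities and degenerations of orbit closures}\label{sec:sing}
By Theorem \ref{thm:main}(ii), every singularity of $\sO$ occurs in $\sO^\dagger$ up to smooth equivalence, and for equioriented quivers the converse holds as well. The next statement is proved in \cite[\S9]{KLR} for $\operatorname{char}\kk\neq2$. We follow the same route through Brion's theorem.

\begin{corollary}\label{cor:CM}
If $\epsilon=-1$, every orbit closure in $\srep$ is normal and Cohen-Macaulay, in every characteristic.
\end{corollary}
\begin{proof}
Each $\sO^\dagger$ is a Borel orbit closure. So it suffices to treat $Sp(n)$-orbit closures in the variety of complete flags. By \cite{Br}, an irreducible closed subvariety of a flag variety whose class is a sum of distinct Schubert classes is normal and Cohen-Macaulay.

Let $p_i$ be the projection forgetting $F_i$ from a flag $F_\bullet$. The Schubert coefficients of a class are obtained by applying sequences of the operators $p_i^*p_{i*}$. It is therefore enough to show that on each orbit, $p_i$ either has infinite fibers or is birational onto its image.

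By Gaussian elimination, a flag has an adapted basis $v_1,\dots,v_n$ such that $\beta_0(v_k,v_l)\neq0$ exactly when $l=w(k)$. Here $w$ is a fixed point free involution which indexes the orbit. If $w(i)=i+1$ or $w(i)<w(i+1)$, then replacing $v_i$ by $v_i+sv_{i+1}$ gives a flag in the same orbit for every $s$. (In the second case one also adds a multiple of $v_{w(i)}$ to $v_{w(i+1)}$.) Otherwise $j=w(i+1)$ differs from $i$, and
\[
F_i=F_{i-1}+(F_{i+1}\cap F_j^\perp).
\]
This formula gives a rational inverse to $p_i$ on the orbit.
\end{proof}

\begin{remark}
For $\operatorname{char}\kk\neq2$, Theorem \ref{thm:main} also recovers the result of \cite{BC} that ordinary degenerations between symmetric representations are symmetric degenerations. Inclusion of $P$-orbit closures is governed by the ranks of $\beta_q$ on pairs of members of the flag; see \cite{RS} and \cite[\S4.3]{KLR}. Through \eqref{eq:gV}, these ranks extend to invariant, lower semicontinuous functions on the space of ordinary representations. So an ordinary degeneration from $V$ to $V'$ forces $\zeta(V')\in\overline{P\cdot\zeta(V)}$, and \eqref{eq:key} gives $V'\in\overline{G(\bd)\cdot V}$.

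In characteristic $2$ the ordinary representation does not even determine the orbit. For $m=2$, $\bd=(1,1)$ and $\epsilon=1$, the forms $0$ and $z^2$ both give $x=0$. The map $\zeta$ nevertheless sends them to different $P$-orbits.
\end{remark}

\end{document}
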